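\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\rd}{{\rr^3}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Cpol}{C^\infty_{\mathrm{pol}}}
\newcommand{\tf}{\tilde f}
\newcommand{\tv}{\tilde v}
\newcommand{\tx}{\tilde x}
\newcommand{\tr}{\tilde r}
\newcommand{\tV}{\tilde V}
\newcommand{\tZ}{\tilde Z}
\newcommand{\tpsi}{\tilde \psi}
\newcommand{\vs}{v_*}
\newcommand{\tvs}{\tilde v_*}
\newcommand{\zs}{z_*}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\vip}{\vskip.13cm}

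\begin{document}

\title[Stability of the Landau equation for hard potentials]
{A short proof of stability for the homogeneous Landau equation with hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the stability theorem of Fournier and Heydecker for the
spatially homogeneous Landau equation with hard potentials. The transportation cost between two weak
solutions is differentiated directly by Kantorovich duality, so that no stochastic differential
equation, exponential moment or earlier uniqueness theorem is needed. The derivative is controlled
by one dissipativity inequality for the coefficients. The original theorem requires an initial
moment of order $p>2$. Our argument also covers $p=2$, so finite initial energy is enough for uniqueness.
\end{abstract}

\maketitle

\section{Introduction and main results}

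\subsection{The Landau equation}
In a spatially homogeneous plasma, the law $f_t$ of the velocity of a particle is modelled by the
Landau equation
\begin{equation}\label{LE}
\partial_t f_t(v)=\frac12\,\mathrm{div}_v\int_{\rd}a(v-\vs)
\big[f_t(\vs)\nabla f_t(v)-f_t(v)\nabla f_t(\vs)\big]\,\dd\vs .
\end{equation}
Here $a(x)=|x|^{2+\gamma}\Pi_{x^\perp}$, and $\Pi_{x^\perp}$ is the orthogonal projection onto
$x^\perp$. Throughout the paper $\gamma\in(0,1]$ is fixed, which is the case of \emph{hard potentials}.
The Cauchy theory in this range is largely due to Desvillettes and Villani \cite{dv}. Stability for
measure solutions was obtained by Fournier and Guillin \cite{fg} under an exponential moment
condition, and by Fournier and Heydecker \cite{fh} under a moment condition of any order $p>2$.
Our purpose is to give a simpler proof of the latter result.

\subsection{Notation}
Let $\jb v=(1+|v|^2)^{1/2}$. For a nonnegative measure $f$ on $\rd$ we set
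$$
m_q(f)=\int|v|^qf(\dd v),\qquad M_q(f)=\int\jb v^qf(\dd v).
$$
The probability measures with $m_p(f)<\infty$ form the space $\cP_p$, and $\cW_p$ is the Wasserstein
distance of order $p$. With $\cH(f,\tf)$ the set of couplings of $f,\tf\in\cP_p$, the cost
introduced in \cite{fh} is
$$
\cT_p(f,\tf)=\inf_{R\in\cH(f,\tf)}\int(1+|v|^p+|\tv|^p)\frac{|v-\tv|^2}{1+|v-\tv|^2}\,R(\dd v,\dd\tv).
$$
For a matrix $A$ we write $\|A\|^2=\Tr(AA^*)$. A smooth function belongs to $\Cpol$ if it and each
of its derivatives grow at most polynomially.

\subsection{Weak solutions}
Set $b(x)=-2|x|^\gamma x$ and $\sigma(x)=|x|^{1+\gamma/2}\Pi_{x^\perp}$, with $\sigma(0)=0$, so that
$a=\sigma\sigma^*$. For $\varphi\in C^2(\rd)$, let
$$
\cL\varphi(v,\vs)=b(v-\vs)\cdot\nabla\varphi(v)+\tfrac12\Tr\big(a(v-\vs)\nabla^2\varphi(v)\big).
$$
Our notion of solution is that of \cite{fh}.

\begin{defi}\label{ws}
A family $(f_t)_{t\ge0}$ in $\cP_2$ is a weak solution to \eqref{LE} if, for every $t\ge0$, we have
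$m_2(f_t)\le m_2(f_0)$, $\int_0^tm_{2+\gamma}(f_s)\dd s<\infty$, and
\begin{equation}\label{wf}
\int\varphi\,\dd f_t=\int\varphi\,\dd f_0+\int_0^t\!\iint\cL\varphi(v,\vs)f_s(\dd\vs)f_s(\dd v)\,\dd s
\qquad\text{for all }\varphi\in C^2_b(\rd).
\end{equation}
\end{defi}

\subsection{Uniqueness and stability}
The result to be reproved reads as follows.

\begin{thm}[Fournier \& Heydecker, Theorem 8 in \cite{fh}]\label{FH}
For each $p>2$ there is $C=C(p,\gamma)$ such that any two weak solutions with $f_0,\tf_0\in\cP_p$
satisfy, for all $t\ge0$,
$$
\cT_p(f_t,\tf_t)\le\cT_p(f_0,\tf_0)\exp\Big(C\Big[1+\sup_{s\in[0,t]}m_p(f_s+\tf_s)\Big]
\Big[1+\int_0^t(1+m_{p+\gamma}(f_s+\tf_s))\dd s\Big]\Big).
$$
\end{thm}

We prove a somewhat stronger statement.

\begin{thm}\label{main}
For each $p\ge2$ there is $C=C(p,\gamma)$ such that any two weak solutions with $f_0,\tf_0\in\cP_p$
satisfy, for all $t\ge0$,
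$$
\cT_p(f_t,\tf_t)\le C\Big[1+\sup_{s\in[0,t]}m_p(f_s+\tf_s)\Big]
\exp\Big(C\int_0^t(1+m_{p+\gamma}(f_s+\tf_s))\dd s\Big)\,\cT_p(f_0,\tf_0).
$$
The supremum and the integral are finite. In particular, at most one weak solution starts from a
given $f_0\in\cP_2$.
\end{thm}

Theorem \ref{FH} follows, because $CAe^{CI}\le e^{CA(1+I)}$ for $A\ge1$ and $I\ge0$. Uniqueness in
$\cP_2$ was left open in \cite{fh}, where existence in $\cP_2$ is established.

\subsection{Discussion}
The proof of Theorem \ref{FH} in \cite{fh}, the only one we know of, has four main parts. Gaussian
moments are shown to appear instantly. A coupling is built from a nonlinear stochastic equation
driven by a white noise, by truncation and compactness. Its marginals are identified through the
uniqueness theorem of \cite{fg}. Finally, a long pointwise estimate bounds the coupling operator
applied to the cost, with leading coefficient $2-p$.

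Here the first three parts are replaced by Proposition \ref{comp}, which needs only polynomial
moments. The fourth is reduced to a few lines by Lemma \ref{diss}, and the leading coefficient
becomes $-p$. Apart from three textbook facts on optimal transport, stated in Section \ref{costs},
everything is proved below.

\vip

Several ideas are borrowed. From \cite{fh} we keep the weighted cost with an adjustable truncation,
the absorption of bad terms by the Povzner effect of the weight, and the device of starting from a
positive time. The weighting has antecedents in work of Norris \cite{n} and Heydecker \cite{h} on the
Boltzmann equation. The coupling operator of Section \ref{coupling} is also the one used in
\cite{fh}, and goes back to Tanaka \cite{t}, Funaki \cite{f} and Gu\'erin \cite{g}. The moment bounds
of Section \ref{moments} are essentially those of \cite[Theorem 3]{dv}. Inequality \eqref{mono} is
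a monotonicity condition of the kind familiar for stochastic equations, see Krylov and Rozovskii \cite{kr}.

Following a transportation cost in time through its dual formulation is a known method; see
Natile, Peletier and Savar\'e \cite{nps} for Fokker--Planck equations and Alfonsi, Corbetta and
Jourdain \cite{acj} for Markov processes. For the Landau equation with Maxwellian or soft potentials,
it was used by Caja-Lopez, Delgadino, Gualdani and Taskovic \cite{cdgt}. Caja-Lopez \cite{c} points
out that their computation requires regular Kantorovich potentials, and treats rough solutions by
constructing a curve of couplings instead. The version given here asks for no regularity of the
potentials or of the solutions.

\subsection{Strategy}
Let $\psi,\tpsi$ be Kantorovich potentials for $(f_t,\tf_t)$ and a cost $c$. The function
$c(v,\tv)-\psi(v)-\tpsi(\tv)$ is nonnegative and vanishes on the support of an optimal coupling.
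If the potentials were smooth, the maximum principle would therefore bound the time derivative of
the optimal cost by the integral of $\cA c$, where $\cA$ is the coupling operator. To make this
rigorous, we mollify the two solutions and apply the maximum principle to one Euler step, which
involves no derivative of the potentials.

To estimate $\cA c$, we treat drift and diffusion together. Their joint contribution is strictly
dissipative in the difference of the relative velocities. After a square is completed, the bound
on $\cA|v-\tv|^2$ involves only the distance $|\vs-\tvs|$ between the collision partners. Thus the
term that forces $p>2$ in \cite{fh} does not arise.

\subsection{Plan of the paper}
Section \ref{pre} contains the estimates on the coefficients and the facts on transport costs, and
Section \ref{moments} the moment bounds. In Section \ref{coupling} we differentiate the cost and
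state the central inequality. Theorem \ref{main} is deduced in Section \ref{stab}, and the central
inequality is proved in Section \ref{central}.

\section{Preliminaries}\label{pre}

\subsection{Estimates on the coefficients}
Since $(v-\vs)\times v=v\times\vs$, we have
\begin{equation}\label{cross}
|\sigma(v-\vs)v|=|v-\vs|^{\gamma/2}|v\times\vs|\le|v-\vs|^{\gamma/2}|v||\vs|.
\end{equation}
The key algebraic fact is the following.

\begin{lem}\label{diss}
For $x,\tx\in\rd$, set $y=x-\tx$ and $\Lambda=|x|^\gamma+|\tx|^\gamma$. Then
\begin{gather}
2y\cdot(b(x)-b(\tx))+\|\sigma(x)-\sigma(\tx)\|^2\le-\Lambda|y|^2,\label{mono}\\
|b(x)-b(\tx)|\le4\Lambda|y|,\qquad\|\sigma(x)-\sigma(\tx)\|^2\le8\Lambda|y|^2.\label{lip}
\end{gather}
\end{lem}

\begin{proof}
By symmetry and continuity, we may assume that $r=|x|\ge\tr=|\tx|>0$. Put $k=x\cdot\tx$. As in
\cite{fh}, we use $\Tr(\Pi_{x^\perp}\Pi_{\tx^\perp})=1+k^2/(r\tr)^2\ge2k/(r\tr)$ to get the first of
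the three relations
\begin{align*}
\|\sigma(x)-\sigma(\tx)\|^2&\le2r^{2+\gamma}+2\tr^{2+\gamma}-4(r\tr)^{\gamma/2}k,\\
2y\cdot(b(x)-b(\tx))&=-4r^{2+\gamma}-4\tr^{2+\gamma}+4\Lambda k,\\
\Lambda|y|^2&=\Lambda(r^2+\tr^2)-2\Lambda k.
\end{align*}
The right-hand sides add up to
$$
2k\,(r^{\gamma/2}-\tr^{\gamma/2})^2-(r^\gamma-\tr^\gamma)(r^2-\tr^2).
$$
This is nonpositive. Indeed, $k\le r\tr$ and $r^{\gamma/2}-\tr^{\gamma/2}\le r^{\gamma/2}(1-\tr/r)$, so
$$
2k\,(r^{\gamma/2}-\tr^{\gamma/2})^2\le2\tr(r-\tr)\;r^{\gamma/2}(r^{\gamma/2}-\tr^{\gamma/2})
\le(r^2-\tr^2)(r^\gamma-\tr^\gamma).
$$
This proves \eqref{mono}. The Jacobian of $b$ at a point $u$ has operator norm at most
$4|u|^\gamma$, which gives the first bound in \eqref{lip}. The second follows from the first and
\eqref{mono}.
\end{proof}

\subsection{Transport costs}\label{costs}
For $L\ge1$ and $r\ge0$, let $\chi_L(r)=L(1-e^{-r/L})$. This function is concave, and
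\begin{equation}\label{chi}
0\le\chi_L'\le1,\qquad r\chi_L'(r)\le\chi_L(r),\qquad\frac r{1+r/L}\le\chi_L(r)\le r\wedge L.
\end{equation}
For $z=(v,\tv)\in\rr^6$ and $p\ge2$, define
$$
w_p(z)=\jb v^p+\jb\tv^p,\qquad D(z)=|v-\tv|^2,\qquad c_{p,L}=w_p\,\chi_L(D)\in\Cpol(\rr^6),
$$
and let $\cT_{p,L}(f,\tf)=\inf_{R\in\cH(f,\tf)}\int c_{p,L}\,\dd R$. By \eqref{chi}, we have
$r/(1+r)\le\chi_L(r)\le2Lr/(1+r)$. Also $1+|v|^p\le\jb v^p\le2^{p/2-1}(1+|v|^p)$, so that
\begin{equation}\label{equiv}
\cT_p\le\cT_{p,L}\le2^{1+p/2}L\,\cT_p.
\end{equation}

We use three standard facts from Villani \cite{v}.

\vip\noindent
(T1) \emph{Gluing} \cite[Chapter 1]{v}. Two joint laws on Euclidean spaces with a common marginal can be
realised on one probability space, with that coordinate shared.

\vip\noindent
(T2) \emph{Convergence} \cite[Definition 6.8, Theorem 6.9]{v}. For probability measures on $\rr^d$ with finite
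$p$-th moments, convergence in $\cW_p$ is equivalent to weak convergence together with uniform
integrability of $|\cdot|^p$. It implies convergence of the integrals of all continuous functions
that are $O(1+|\cdot|^p)$.

\vip\noindent
(T3) \emph{Duality} \cite[Theorem 5.10(iii)]{v}. Let $c\ge0$ be a continuous cost with
$c(v,\tv)\le h(v)+\tilde h(\tv)$ for some $h\in L^1(f)$ and $\tilde h\in L^1(\tf)$. Then an optimal coupling of $f$
and $\tf$ exists. The optimal cost equals $\int\psi\,\dd f+\int\tpsi\,\dd\tf$ for some
\emph{potentials} $\psi\in L^1(f)$ and $\tpsi\in L^1(\tf)$ satisfying
$$
\psi(v)=\inf_{\tv}\,[c(v,\tv)-\tpsi(\tv)],\qquad\tpsi(\tv)=\inf_v\,[c(v,\tv)-\psi(v)].
$$

Fact (T3) applies to $c_{p,L}\le Lw_p$ whenever $f,\tf\in\cP_p$. Moreover, since
$\jb\tv\le\jb v(1+|v-\tv|)$,
$$
|\nabla_vc_{p,L}(v,\tv)|\le pL\jb v^{p-1}+2w_p(v,\tv)\,|v-\tv|\,e^{-|v-\tv|^2/L}\le K_{p,L}\jb v^p
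$$
uniformly in $\tv$, and symmetrically for $\nabla_{\tv}$. The infimum formulas then show that the
potentials are finite everywhere and locally Lipschitz, and that, whatever $f$ and $\tf$,
\begin{equation}\label{growth}
|\psi(v)-\psi(0)|\le K_{p,L}\jb v^{p+1},\qquad|\tpsi(v)-\tpsi(0)|\le K_{p,L}\jb v^{p+1}.
\end{equation}

\section{Moment properties of weak solutions}\label{moments}

Let $q\ge2$ and $x=v-\vs$. Since $v\cdot b(x)+\frac12\Tr\,a(x)=|x|^\gamma(\jb\vs^2-\jb v^2)$, the
bound \eqref{cross} gives
\begin{align*}
\cL\jb\cdot^q(v,\vs)&=q|x|^\gamma\jb v^{q-2}(\jb\vs^2-\jb v^2)+\tfrac{q(q-2)}2\jb v^{q-4}|\sigma(x)v|^2\\
&\le-q|x|^\gamma\jb v^q+\tfrac{q^2}2|x|^\gamma\jb v^{q-2}\jb\vs^2.
\end{align*}
Using $\jb v^\gamma-\jb\vs^\gamma\le|x|^\gamma\le2\jb v^\gamma\jb\vs^\gamma$, we obtain the Povzner inequality
\begin{equation}\label{pov}
\cL\jb\cdot^q(v,\vs)\le-q\jb v^{q+\gamma}+C_q\jb v^q\jb\vs^{2+\gamma},\qquad C_q=q+q^2.
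\end{equation}

\begin{lem}\label{mom}
Let $(f_t)_{t\ge0}$ be a weak solution to \eqref{LE}.

\vip
(a) If $p\ge2$ and $f_0\in\cP_p$, then $M_p(f_t)$ is locally bounded and $M_{p+\gamma}(f_t)$ is
locally integrable on $[0,\infty)$. Moreover, $\cW_p(f_t,f_0)\to0$ as $t\to0$.

\vip
(b) All moments of $f_t$ are locally bounded on $(0,\infty)$. For $\varphi\in\Cpol(\rd)$, the map
$t\mapsto\int\varphi\,\dd f_t$ is $C^1$ on $(0,\infty)$, with derivative $\iint\cL\varphi\,\dd f_t\,\dd f_t$.
\end{lem}

\begin{proof}
For $q\ge2$ and $n\ge1$, the function $\varphi_n(v)=\chi_n(\jb v^q)$ lies in $C_b^2$. By the concavity of
$\chi_n$, \eqref{pov} and \eqref{chi},
$$
\cL\varphi_n\le\chi_n'(\jb v^q)\,\cL\jb\cdot^q
\le-q\chi_n'(\jb v^q)\jb v^{q+\gamma}+C_q\varphi_n(v)\jb\vs^{2+\gamma}.
$$
Insert this in \eqref{wf}, move the negative term to the left and apply Gr\"onwall's lemma.
As $n\to\infty$ we have $\chi_n(r)\uparrow r$ and $\chi'_n(r)\uparrow1$. Hence, for $0\le s\le t$,
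\begin{equation}\label{mq}
M_q(f_t)+q\int_s^tM_{q+\gamma}(f_r)\dd r\le M_q(f_s)\exp\Big(C_q\int_s^tM_{2+\gamma}(f_r)\dd r\Big).
\end{equation}
The exponential is finite by Definition \ref{ws}.

Taking $q=p$ and $s=0$ gives the bounds in (a), as well as $\limsup_{t\to0}M_p(f_t)\le M_p(f_0)$.
Since $t\mapsto f_t$ is weakly continuous by \eqref{wf}, it follows that $\jb v^p$ is uniformly
integrable as $t\to0$. Then (T2) completes the proof of (a).

Suppose that $M_q(f_t)$ is locally bounded on $(0,\infty)$, as is the case for $q=2$. By \eqref{mq},
$M_{q+\gamma}(f_s)<\infty$ for almost every $s>0$. Applying \eqref{mq} with exponent $q+\gamma$ from
such times $s$ shows that $M_{q+\gamma}(f_t)$ is also locally bounded on $(0,\infty)$. By induction, so are
all moments. A cutoff and dominated convergence now extend \eqref{wf}, between positive times, to
$\varphi\in\Cpol$. The integrand is continuous in time, by weak continuity and the moment bounds.
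\end{proof}

\section{Coupling through Kantorovich duality}\label{coupling}

For $z=(v,\tv)$ and $\zs=(\vs,\tvs)$, write $x=v-\vs$, $\tx=\tv-\tvs$ and
$$
B(z,\zs)=\begin{pmatrix}b(x)\\ b(\tx)\end{pmatrix}\in\rr^6,\qquad
\Sigma(z,\zs)=\begin{pmatrix}\sigma(x)\\ \sigma(\tx)\end{pmatrix}\in\rr^{6\times3}.
$$
The coupling operator acts on $F\in C^2(\rr^6)$ by
$$
\cA F(z,\zs)=B\cdot\nabla F(z)+\tfrac12\Tr\big(\Sigma\Sigma^*\nabla^2F(z)\big).
$$
If $F(z)=\varphi(v)+\tilde\varphi(\tv)$, then $\cA F(z,\zs)=\cL\varphi(v,\vs)+\cL\tilde\varphi(\tv,\tvs)$.
The next result reduces stability to an inequality at fixed time.

\begin{prop}\label{comp}
Fix $p\ge2$, $L\ge1$, two weak solutions $(f_r)_{r\ge0}$ and $(\tf_r)_{r\ge0}$, and times $0<s<t$.
Let $\lambda:[s,t]\to[0,\infty)$ be continuous. Assume that for all $r\in[s,t]$ and all
$R\in\cH(f_r,\tf_r)$,
\begin{equation}\label{hyp}
\iint\cA c_{p,L}(z,\zs)\,R(\dd\zs)R(\dd z)\le\lambda(r)\int c_{p,L}\,\dd R.
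\end{equation}
Then $\cT_{p,L}(f_t,\tf_t)\le\cT_{p,L}(f_s,\tf_s)\exp\big(\int_s^t\lambda(r)\dd r\big)$.
\end{prop}

\begin{proof}
Write $c=c_{p,L}$ and $u(r)=\cT_{p,L}(f_r,\tf_r)$. By Lemma \ref{mom}(b), all moments of $f_r$ and
$\tf_r$ are bounded on $[s,t]$. The letter $K$ denotes constants independent of $r\in[s,t]$ and of
the parameter $\eta\in(0,1]$ below.

\vip
{\bf Step 1.} We first mollify. Let $\rho$ be a smooth probability density supported in the unit ball of
$\rd$. Call a random vector $(V,Z,\tV,\tZ)$ \emph{admissible at time $r$} if $(V,Z)\sim f_r\otimes\rho$ and
$(\tV,\tZ)\sim\tf_r\otimes\rho$. For such a vector, set
$$
X=(V,\tV),\qquad Y=(V+\eta Z,\tV+\eta\tZ).
$$
Let $f_r^\eta$ and $\tf_r^\eta$ be the laws of the two components of $Y$, and let
$u_\eta(r)=\cT_{p,L}(f_r^\eta,\tf_r^\eta)$. By (T1), every coupling of $f_r$ and $\tf_r$ is the law of
such an $X$, and every coupling of $f^\eta_r$ and $\tf^\eta_r$ is the law of such a $Y$. Since
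$|Y-X|\le2\eta$ and $c\in\Cpol$,
\begin{equation}\label{close}
|\E c(Y)-\E c(X)|\le K\eta,\qquad\text{and therefore}\qquad|u_\eta(r)-u(r)|\le K\eta.
\end{equation}

\vip
{\bf Step 2.} Next we differentiate $u_\eta$. For $r\in[s,t]$, take potentials $\psi^r,\tpsi^r$ for
$(f_r^\eta,\tf_r^\eta)$. Set $\psi^r_\eta(v)=\E\psi^r(v+\eta Z)$, define $\tpsi^r_\eta$ likewise, and put
$$
g_r(\tau)=\int\psi^r\,\dd f^\eta_\tau+\int\tpsi^r\,\dd\tf^\eta_\tau
=\int\psi^r_\eta\,\dd f_\tau+\int\tpsi^r_\eta\,\dd\tf_\tau,\qquad\tau\in[s,t].
$$
Since $\psi^r(v)+\tpsi^r(\tv)\le c(v,\tv)$, we have $g_r\le u_\eta$ on $[s,t]$, with equality at $r$.
By \eqref{growth}, the functions $\psi^r_\eta$ and $\tpsi^r_\eta$ lie in $\Cpol$. For fixed $\eta$, the
polynomial bounds on their first and second derivatives are uniform in $r$. By Lemma \ref{mom}(b), the functions $g_r$ are thus
$C^1$ and Lipschitz uniformly in $r$. Hence $u_\eta=\max_rg_r$ is Lipschitz. At every $r\in(s,t)$
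where it is differentiable, $u_\eta-g_r$ has a minimum, so that $u_\eta'(r)=g_r'(r)$.

\vip
{\bf Step 3.} We now show that $g_r'(r)\le\lambda(r)u_\eta(r)+K\eta$. Fix $r$ and write
$$
\Psi(v,\tv)=\psi^r(v)+\tpsi^r(\tv),\qquad\Psi_\eta(v,\tv)=\psi^r_\eta(v)+\tpsi^r_\eta(\tv).
$$
Choose an admissible vector for which $Y$ is optimal. Then $\Psi\le c$ everywhere and
$\E\Psi(Y)=\E c(Y)=u_\eta(r)$. Let $X_*=(V_*,\tV_*)$ have the law of $X$, and let $G$ be a standard
Gaussian vector in $\rd$, with $X_*$, $G$ and $(V,Z,\tV,\tZ)$ independent. With $B$ and $\Sigma$
evaluated at $(X,X_*)$, consider the Euler increment
$$
\xi_h=hB+\sqrt h\,\Sigma G,\qquad h>0.
$$
Its first $\rd$-component is a function of $(V,V_*,G)$, a triple independent of $Z$. Its second is a
function of $(\tV,\tV_*,G)$, a triple independent of $\tZ$. We may therefore integrate out $Z$ in
the term $\psi^r$ and $\tZ$ in the term $\tpsi^r$, which gives
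\begin{equation}\label{euler}
\E[\Psi_\eta(X+\xi_h)-\Psi_\eta(X)]=\E[\Psi(Y+\xi_h)-\Psi(Y)]\le\E[c(Y+\xi_h)-c(Y)].
\end{equation}
Both $\Psi_\eta$ and $c$ belong to $\Cpol$, and all the random variables have moments of every order.
Divide by $h$ and let $h\to0$. By Taylor's formula, the left-hand side tends to
$\E\,\cA\Psi_\eta(X,X_*)$, which equals $g_r'(r)$ by Lemma \ref{mom}(b). Treating the right-hand side in the
same way, we find
\begin{align*}
g_r'(r)&\le\E\big[B\cdot\nabla c(Y)+\tfrac12\Tr(\Sigma\Sigma^*\nabla^2c(Y))\big]\\
&\le\E\,\cA c(X,X_*)+K\eta\;\le\;\lambda(r)\,\E c(X)+K\eta\;\le\;\lambda(r)u_\eta(r)+K\eta.
\end{align*}
The second line uses, in turn, $|Y-X|\le2\eta$ with $c\in\Cpol$, then \eqref{hyp} for the law of $X$,
and then \eqref{close}.

\vip
{\bf Step 4.} By Steps 2 and 3 and Gr\"onwall's lemma,
$u_\eta(t)\le(u_\eta(s)+K\eta)\exp(\int_s^t\lambda(r)\dd r)$. We conclude by letting $\eta\to0$ and using
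\eqref{close}.
\end{proof}

Hypothesis \eqref{hyp} will come from the following central inequality, proved in Section \ref{central}.

\begin{lem}\label{cent}
For each $p\ge2$ there is $C_0=C_0(p,\gamma)\ge1$ such that, for all $L\ge1$ and $z,\zs\in\rr^6$,
\begin{align*}
\cA c_{p,L}(z,\zs)\le&-p\,c_{p+\gamma,L}(z)+\frac{C_0}L\,w_p(z)\,c_{p+\gamma,L}(\zs)\\
&+C_0\,w_{p+\gamma}(\zs)\,c_{p,L}(z)+C_0\,w_{p+\gamma}(z)\,c_{p,L}(\zs).
\end{align*}
\end{lem}

\section{Stability}\label{stab}

\begin{proof}[Proof of Theorem \ref{main}]
The finiteness assertions are contained in Lemma \ref{mom}(a). Fix $t>0$ and set
$$
L=C_0\sup_{r\in[0,t]}M_p(f_r+\tf_r)\ge1,\qquad\lambda(r)=2C_0M_{p+\gamma}(f_r+\tf_r).
$$
For $r\in(0,t]$ and $R\in\cH(f_r,\tf_r)$, we have $\int w_q\,\dd R=M_q(f_r+\tf_r)<\infty$ for all $q$.
Integrating Lemma \ref{cent} against $R\otimes R$ gives
$$
\iint\cA c_{p,L}\,\dd R\,\dd R\le(1-p)\int c_{p+\gamma,L}\,\dd R+\lambda(r)\int c_{p,L}\,\dd R
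\le\lambda(r)\int c_{p,L}\,\dd R.
$$
As $\lambda$ is continuous on $(0,t]$ by Lemma \ref{mom}(b), Proposition \ref{comp} yields
\begin{equation}\label{st}
\cT_{p,L}(f_t,\tf_t)\le\cT_{p,L}(f_s,\tf_s)\exp\Big(\int_0^t\lambda(r)\dd r\Big)\qquad\text{for all }s\in(0,t).
\end{equation}

Let $(V_0,\tV_0)$ be optimal for $\cT_{p,L}(f_0,\tf_0)$. By Lemma \ref{mom}(a) and (T1), there are
$V_s\sim f_s$ and $\tV_s\sim\tf_s$ with $\E|V_s-V_0|^p+\E|\tV_s-\tV_0|^p\to0$ as $s\to0$. Since
$c_{p,L}$ is continuous and bounded by $Lw_p$, (T2) gives
$$
\cT_{p,L}(f_s,\tf_s)\le\E c_{p,L}(V_s,\tV_s)\longrightarrow\cT_{p,L}(f_0,\tf_0).
$$
Thus \eqref{st} holds with $s=0$, and \eqref{equiv} turns it into
$$
\cT_p(f_t,\tf_t)\le2^{1+p/2}L\exp\Big(\int_0^t\lambda(r)\dd r\Big)\cT_p(f_0,\tf_0).
$$
This is the announced estimate, because $M_q(f+\tf)\le2^{q/2}(1+m_q(f+\tf))$ for $q\ge2$. Uniqueness follows by
taking $p=2$, since $\cT_2(f,\tf)=0$ if and only if $f=\tf$.
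\end{proof}

\section{Proof of the central inequality}\label{central}

\begin{proof}[Proof of Lemma \ref{cent}]
The constants $C$ depend only on $p$ and $\gamma$. We write $\chi=\chi_L$, $D=|v-\tv|^2$ and
$D_*=|\vs-\tvs|^2$, and we take $y=x-\tx$ and $\Lambda=|x|^\gamma+|\tx|^\gamma$ as in Lemma \ref{diss}.
With $N=\jb v\vee\jb\tv$ and $N_*=\jb\vs\vee\jb\tvs$, we have
$$
N^q\le w_q(z)\le2N^q,\qquad\Lambda\le2(N^\gamma+N_*^\gamma),\qquad D_*\le4N_*^2.
$$
By the chain rule and $\chi''\le0$,
\begin{equation}\label{chain}
\cA c_{p,L}\le\chi(D)\,\cA w_p+\chi'(D)\big[w_p\,\cA D+(\Sigma^*\nabla w_p)\cdot(\Sigma^*\nabla D)\big].
\end{equation}

{\bf Step 1.} For the weight, \eqref{pov} and \eqref{cross} give
\begin{gather*}
\cA w_p\le-p\,w_{p+\gamma}(z)+CN^pN_*^{2+\gamma},\\
|\Sigma^*\nabla w_p|=p\big|\jb v^{p-2}\sigma(x)v+\jb\tv^{p-2}\sigma(\tx)\tv\big|\le C\sqrt\Lambda\,N^{p-1}N_*.
\end{gather*}

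{\bf Step 2.} For the distance, we write $v-\tv=y+(\vs-\tvs)$ and use Lemma \ref{diss}:
\begin{gather*}
\begin{aligned}
\cA D&=2(v-\tv)\cdot(b(x)-b(\tx))+\|\sigma(x)-\sigma(\tx)\|^2\\
&\le-\Lambda|y|^2+8\Lambda|y|\sqrt{D_*}\le-\tfrac12\Lambda|y|^2+32\Lambda D_*,
\end{aligned}\\
|\Sigma^*\nabla D|=2|(\sigma(x)-\sigma(\tx))(v-\tv)|\le C\sqrt\Lambda\,|y|\sqrt D.
\end{gather*}

{\bf Step 3.} By Steps 1 and 2 and Young's inequality, the bracket in \eqref{chain} is at most
$$
\Lambda\Big[-\tfrac12N^p|y|^2+64N^pD_*+CN^{p-1}N_*|y|\sqrt D\Big]\le C\Lambda\big[N^pD_*+N^{p-2}N_*^2D\big].
$$
Now $\chi'\le1$, $D\chi'(D)\le\chi(D)$ and $\Lambda N^{p-2}N_*^2\le4N^pN_*^{2+\gamma}$. Hence
$$
\cA c_{p,L}\le-p\,c_{p+\gamma,L}(z)+CN^pN_*^{2+\gamma}\chi(D)+C\Lambda N^pD_*.
$$
Finally, \eqref{chi} gives $D_*\le(1+4N_*^2/L)\chi(D_*)$. Since $L\ge1$, this implies
$$
\Lambda N^pD_*\le C\Big[N^{p+\gamma}N_*^2+\frac1LN^pN_*^{2+\gamma}\Big]\chi(D_*).
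$$
The lemma follows from the last two displays, because $N_*^2\le N_*^p$.
\end{proof}

\end{document}
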